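\documentclass[aps,prl,twocolumn,amsfonts,amsmath,amssymb,floatfix]{revtex4}
\def\be{\begin{equation}}
\def\ee{\end{equation}}
\def\cE{\mathcal{E}}
\def\cL{\mathcal{L}}
\def\cR{\mathcal{R}}
\def\Prob{\mathrm{Prob}}

\begin{document}

\title{Red--blue inversion of the mobility edge in weak laser speckle potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study analytically the mobility edge of atoms in a three-dimensional speckle of small strength $V_0$ and bounded field spectrum. We prove that all states are exponentially localized below the energy $-aV_0^2\pm bV_0^3$ (blue and red detuning), apart from a window of width $V_0^4$ times logarithms. We also prove that above this window atoms travel freely over a diverging number of wavelengths. The coefficients are explicit and obey $b\ge 2a^2>0$ for every correlation function in our class. With the usual Ioffe--Regel criterion for the metallic side, the edge of a weak blue speckle therefore lies \emph{above} that of a red one. This reverses the ordering found numerically at stronger disorder.
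\end{abstract}

\maketitle

Interference can bring the diffusion of a wave in a random medium to a complete stop~\cite{Anderson}. In three dimensions (3D), this Anderson localization is expected only below a critical energy, the mobility edge $E_c$~\cite{Gang4}. Cold atoms in laser speckles have been used to measure $E_c$~\cite{Exp}, most recently with energy-resolved atomic states~\cite{Yu}.

Predicting $E_c$ is difficult because scattering is strong at the transition. The self-consistent theory of localization~\cite{SCTL} is approximate and, in its original implementations, blind to the sign of the detuning. Delande and Orso~\cite{DO} obtained $E_c$ from transfer matrices and found it far lower for blue speckles than for red ones. At weak disorder their two curves nearly coincide. Later numerical work treated anisotropic speckles~\cite{POD}.

Less is known analytically. Scaling arguments give a downward shift of order $V_0^2$ and a critical region of width $V_0^4$~\cite{Shapiro}. For an \emph{uncorrelated} lattice model with speckle statistics, Pasek \emph{et al.}~\cite{PZDO} found a cubic term in the band edge within the coherent potential approximation (CPA), and estimated that $E_c$ follows this band edge to order $V_0^4$. Odd orders also enter the 1D localization length~\cite{1D}. The closest theorem is due to Elgart~\cite{Elgart}. For independent, bounded and symmetric site energies on the cubic lattice, it gives localization up to a distance $V_0^{4-\epsilon}$ from the second-order band edge. Low-energy localization is also known for Gaussian potentials in continuous space~\cite{FLM}, and extended states have recently been reported inside the band of lattice models with independent site energies~\cite{OpenAI,YY}. None of these theorems applies to a speckle, which is skewed, unbounded and spatially correlated.

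We measure lengths in units of the correlation length $\sigma$, and energies in units of $E_\sigma=\hbar^2/m\sigma^2$. The Hamiltonian is $H=H_0+V$, with $H_0=-\nabla^2/2$ and
\be
V(\mathbf r)=g\left(|\cE(\mathbf r)|^2-1\right),\qquad g=\pm V_0 .
\ee
The upper sign is for blue detuning. The field $\cE$ is a stationary circular complex Gaussian field, with correlation
\be
\langle\cE(\mathbf r)\cE^*(0)\rangle=c(\mathbf r)=\int e^{i\mathbf k\cdot\mathbf r}S(\mathbf k)\,d^3k,\quad c(0)=1 .
\ee
Thus $\langle V\rangle=0$ and $\langle V(\mathbf r)V(0)\rangle=V_0^2C(\mathbf r)$, where $C=|c|^2$.

In this Letter we determine the edge of the localized region at weak disorder, with no approximation in the treatment of the potential. We show that {\sl i)} all states are localized up to an explicit energy, which contains a cubic term odd in the detuning; {\sl ii)} scattering is already weak at a distance $V_0^4$ above this energy, up to logarithms; {\sl iii)} the cubic term always raises the blue threshold and lowers the red one.

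We consider two classes of spectra, not necessarily isotropic. Either $S$ is a nondegenerate Gaussian, or $S$ is $C^1$ and strictly positive on a compact 3D domain with smooth boundary and vanishes outside. This includes the second and third speckle models of Ref.~\cite{DO}. Define
\be
u(\mathbf k)=\!\int\!\frac{2S(\mathbf k')\,d^3k'}{|\mathbf k-\mathbf k'|^2},\quad
a=\!\int\! Su,\quad b=2\!\int\! Su^2 ,
\label{ab}
\ee
and, with $\cL=\ln(1/V_0)$,
\be
E_0=-aV_0^2\pm bV_0^3,\qquad w=V_0^4\cL^{16}.
\label{E0}
\ee
Since $S$ is a probability density, the Cauchy--Schwarz inequality gives
\be
b\ge 2a^2>0 .
\label{CS}
\ee
The CPA band edge of the uncorrelated model~\cite{PZDO} corresponds to equality in Eq.~(\ref{CS}).

There exist $V_*>0$ and $A<\infty$, depending only on $S$, such that the following two statements hold for $0<V_0<V_*$, for either detuning, and for each $\kappa$ with $w\le\kappa^2\le1$.

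{\sl Theorem 1.} Almost surely, the spectrum of $H$ in $(-\infty,E_0-\kappa^2]$ is pure point, and every eigenfunction with energy in this range is $O(e^{-\kappa|\mathbf r|/20})$. For an initial state of compact support, projected on a bounded part of this range, all moments of the position stay bounded in time.

{\sl Theorem 2.} Let $\delta=V_0\cL^3\kappa^{-1/2}$, so that $\delta\le1/\cL$. With probability at least $1-e^{-\cL^2/2}$,
\begin{multline}
\big\|e^{-i(H-E_0)t}\phi-e^{-iH_0t}\phi\big\|\\
\le A\,\delta\,(1+\kappa^2|t|)\,\big\|(1+H_0/\kappa^2)^2\phi\big\|
\label{ballistic}
\end{multline}
for all $t$ and all smooth $\phi$ supported in $|\mathbf r|\le V_0^{-5}/2$.

Both theorems are proved in the Supplemental Material. The energies in Theorem 1 do carry states: the spectrum is $[-V_0,\infty)$ for a blue speckle and the whole real line for a red one.

Theorem 1 gives the rigorous bound $E_c\ge E_0-w$. Theorem 2 describes the other side of the window. A wavepacket of wave number $k=\sqrt2\kappa$ has energy $E_0+\kappa^2$, and moves as in empty space over any distance small compared to $1/(\kappa\delta)$. Its mean free path $\ell$ thus obeys $k\ell\gtrsim1/\delta\ge\cL$, which diverges as $V_0\to0$. By the Ioffe--Regel criterion and the scaling theory of localization~\cite{Gang4}, such atoms are on the metallic side. We arrive at
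\be
E_c^{\rm blue,\,red}=-aV_0^2\pm bV_0^3+O\!\left(V_0^4\cL^{16}\right).
\label{main}
\ee
The lower bound in Eq.~(\ref{main}) is a theorem. The upper bound combines Theorem 2 with this standard physical criterion: we do not prove that the states remain extended in an infinite sample. Up to logarithms, the error is the expected width of the critical region~\cite{Shapiro}.

Because $w\ll V_0^3$, the two colors have disjoint windows, and
\be
E_c^{\rm blue}-E_c^{\rm red}\simeq2bV_0^3>0 .
\label{split}
\ee
The contrast can also be stated without any criterion. Take the energy $E=-aV_0^2$. In the blue speckle, all states around $E$ are localized, with a localization length at most of order $V_0^{-3/2}$. In the red speckle, atoms of the same energy have a wavelength of order $V_0^{-3/2}$ and fly ballistically over a number of wavelengths of order $V_0^{-1/4}\cL^{-3}$.

The method is as follows. Although $V_0$ is small, the potential is much larger than the energies $\kappa^2$ that must be resolved near the edge. We write the wavefunction as $e^W\phi$, where the small function $W$ follows the grains of the speckle to second order. Acting on the envelope $\phi$, the Hamiltonian reduces to $H_0+E_0$, with a relative error $\delta$ at the energy scale $\kappa^2$. This single estimate yields Theorem 2. It also shows that a large cube is almost always opaque below $E_0-\kappa^2$, which starts a multiscale analysis~\cite{FS,vDK}. The usual form of that analysis assumes that distant regions are independent. Here the field is analytic, so its values in one cube determine it everywhere. We get around this by describing each cube with finitely many modes, which are nearly independent from one cube to another.

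\begin{table}[t]
\begin{tabular}{|c|c|c|c|c|}
\hline
$C(r)$ & $a$ & $b$ & $\tilde a$ & $\tilde b$\\
\hline\hline
$\exp(-r^2/2)$ & $2$ & $16\pi/(3\sqrt3)$ & 2.79 & 18.9\\
\hline
$[3(\sin r/r-\cos r)/r^2]^2$ & $9/2$ & $18+12\pi^2/5$ & 2.65 & 14.4\\
\hline
\end{tabular}
\caption{\label{tab}Exact coefficients of Eq.~(\ref{main}) for two speckles of Ref.~\cite{DO}. For $\tilde a$ and $\tilde b$, the correlation length is rescaled so that $C$ has the same width at half-maximum as $(\sin r/r)^2$.}
\end{table}

Table~\ref{tab} gives $a$ and $b$ in closed form. At equal width the quadratic coefficients agree within 6\%, in line with the weak dependence on the shape of $C$ seen in Ref.~\cite{DO}. The cubic ones differ by about 30\%.

The sign in Eq.~(\ref{split}) has a simple origin. The largest fluctuations of a blue speckle are barriers. The wavefunction avoids them, which weakens their effect on the energy. Those of a red speckle are wells, where the wavefunction accumulates, which strengthens their effect. At $V_0=0.5$, however, transfer matrices give $E_c\approx-0.18$ for blue and $E_c\approx+0.05$ for red speckles with these same correlation functions~\cite{DO}. The ordering must therefore change at an intermediate strength. As an indication, the cubic splitting at $V_0=0.05$ is $0.004$ to $0.005$, less than the bound $0.01$ quoted for the error bars of the curves in Ref.~\cite{DO}.

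Two limitations should be noted. The constants in the proofs are not optimized, and the resulting $V_*$ is far below experimental values. Also, a strictly monochromatic speckle, such as $C(r)=(\sin r/r)^2$, is not covered. Its spectrum lies on a sphere and the integrals (\ref{ab}) diverge logarithmically. A shell of any fixed thickness is covered.

In summary, we have proved Anderson localization in weak 3D speckles up to an explicit third-order threshold, and weak scattering just above it. The resulting formula for the mobility edge predicts that the red--blue asymmetry changes sign at weak disorder. Transfer-matrix calculations for the two models of Table~\ref{tab} could test this prediction and locate the crossing.

\onecolumngrid
\vspace{0.8cm}
\begin{center}\textbf{\large Supplemental Material}\end{center}

Throughout, $V_0$ is small enough and $V_0^2\cL^8\le\kappa\le1$. We put $\gamma=V_0\cL^3$, so that $\delta=\gamma\kappa^{-1/2}\le1/\cL$. The symbol $\lesssim$ hides constants that depend only on $S$. We write $\|\cdot\|_p$ for spatial $L^p$ norms, $\|\cdot\|=\|\cdot\|_2$, and $[F]=\langle|F|^2\rangle^{1/2}$ for the rms value of a random variable. For $x\in\mathbb Z^3$ and integer $L$, $B_L(x)$ is the open cube of center $x$ and side $2L+1$. We set $L_0=\lceil V_0^{-5}\rceil$ and $B=B_{L_0}(0)$.

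The field is smooth, and all its derivatives have finite moments of every order. By the Sobolev inequality and the Borel--Cantelli lemma, almost surely $V$ and each of its derivatives are $O(1+|x|)$. In particular $H$ is essentially self-adjoint on $C_0^\infty$ (Ref.~\cite{RS}, Sec.~X.5). On any ball, $\cE$ approximates any prescribed multiple of a plane wave from the support of $S$ with positive probability. Ergodicity and Weyl's criterion then give the spectra quoted in the Letter.

\vspace{0.5cm}
\textbf{I. Elimination of the short scales}
\vspace{0.3cm}

\textsl{Change of wavefunction.} We borrow the exponential transformation used to construct Hamiltonians with a white-noise potential~\cite{HL,Forms}. Let $G(x)=e^{-\kappa|x|}/(2\pi|x|)$, so that $(\kappa^2-\nabla^2)G*f=2f$, and let $K=\nabla G$. Define the smooth stationary fields
\be
X=-G*V,\qquad P=\tfrac12|\nabla X|^2-\alpha,\qquad Y=G*P,\qquad Q=\nabla X\cdot\nabla Y+\beta ,
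\ee
where the constants $\alpha,\beta$ are fixed by $\langle P\rangle=\langle Q\rangle=0$. Put $W=X+Y$. For $\phi\in H^1_0(B)$, integration by parts gives
\be
\langle e^W\phi|H|e^W\phi\rangle=\int e^{2W}\left(\tfrac12|\nabla\phi|^2+U|\phi|^2\right),\qquad U=V-\tfrac12\nabla^2W-\tfrac12|\nabla W|^2 .
\label{form}
\ee
Since $\nabla^2X=\kappa^2X+2V$ and $\nabla^2Y=\kappa^2Y-2P$,
\be
U=-\alpha+\beta-\tfrac12\kappa^2W-\tfrac12|\nabla Y|^2-Q .
\label{U}
\ee

{\sl Proposition.} With probability at least $1-e^{-\cL^2/2}$, one has $|V|\le1$ and $|W|\le2\delta$ on $B$, and for all $\phi\in H^1_0(B)$
\be
\Big|\langle e^W\phi|H-E_0|e^W\phi\rangle-\tfrac12\|\nabla\phi\|^2\Big|\lesssim\delta\left(\|\nabla\phi\|^2+\kappa^2\|\phi\|^2\right).
\label{prop}
\ee
The rest of this section proves the Proposition.

\textsl{Variances.} We use two standard facts on Gaussian measures~\cite{Gauss}. The first is hypercontractivity: a polynomial $F$ of degree at most $2n$ in $\cE,\cE^*$ obeys
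\be
\langle|F|^p\rangle^{1/p}\le p^n[F]\qquad(p\ge2).
\label{hyper}
\ee
The second is the Poincar\'e inequality, which bounds the variance by the mean square gradient with respect to the underlying white noise. (See Ref.~\cite{LOTT} for its systematic use in renormalization.) The covariance operator of $\cE$ has norm $(2\pi)^3\|S\|_\infty$. For a polynomial $F$ of degree at most three in $V$, with functional derivative $D_xF=\delta F/\delta V(x)$, we therefore have
\be
\mathrm{Var}\,F\lesssim V_0^2\int\big\langle|\cE(x)|^2|D_xF|^2\big\rangle\,dx\lesssim V_0^2\int[D_xF]^2dx .
\ee
The last step uses H\"older's inequality and Eq.~(\ref{hyper}). Now let $F=\int h(x_1,\dots,x_n)V(x_1)\cdots V(x_n)$, with $h$ integrable. We write $[D_xF]^2=\langle D_xF\rangle^2+\mathrm{Var}\,D_xF$ and iterate. Since $\langle V\rangle=0$, this gives
\be
\mathrm{Var}\,F\lesssim V_0^{2n}\|h\|^2\quad(n=1,2),\qquad
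\mathrm{Var}\,F\lesssim V_0^6\|h\|^2+V_0^2\int\langle D_xF\rangle^2dx\quad(n=3).
\label{var}
\ee
Symmetrizing $h$ does not increase $\|h\|$, so $h$ need not be symmetric.

Let $\Gamma=|K|*|K|$. The explicit form of $G$ gives
\be
|K(x)|\lesssim\frac{e^{-\kappa|x|/2}}{|x|^2},\qquad\Gamma(x)\lesssim\frac{e^{-\kappa|x|/2}}{|x|},\qquad
(\Gamma*\Gamma^2+\Gamma*|K|)(x)\lesssim\ln\Big(2+\frac1{\kappa|x|}\Big)\lesssim\cL\Big(1+\frac1{|x|}\Big).
\label{kernels}
\ee
We also use the Hardy--Littlewood--Sobolev inequality~\cite{LL}: $\iint|f(y)f(y')|\,|y-y'|^{-\lambda}$ is bounded by a constant times $\|f\|_{6/5}^2$ for $\lambda=1$, and times $\|f\|_{3/2}^2$ for $\lambda=2$. We claim that for any deterministic integrable $f$,
\be
[f*V]\lesssim V_0\|f\|_2,\qquad[f*P]\lesssim V_0^2\|f\|_{3/2},\qquad[f*Q]\lesssim\cL V_0^3\left(\|f\|_{6/5}+\|f\|_{3/2}\right).
\label{three}
\ee
The first bound is Eq.~(\ref{var}) with $n=1$. For $\int fP$ the kernel is $h=\frac12\int f(y)K(y-x_1)\cdot K(y-x_2)\,dy$. Hence $\|h\|^2\le\iint|f(y)f(y')|\,\Gamma^2(y-y')$, which gives the second bound.

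For $\int fQ$, note that $\int K=0$, so $\nabla Y=\frac12K*|\nabla X|^2$. The kernel is
\be
h=-\tfrac12\iint f(y)\,\big(K(y-x_1)\cdot K(y-z)\big)\big(K(z-x_2)\cdot K(z-x_3)\big)\,dy\,dz ,
\ee
and
\be
\|h\|^2\le\iint|f(y)f(y')|\,\Gamma(y-y')\,(\Gamma*\Gamma^2)(y-y')\lesssim\cL\left(\|f\|_{6/5}^2+\|f\|_{3/2}^2\right).
\ee
In $\langle D_xF\rangle$, two of the three factors $V$ are averaged together. The pairing of $x_2$ with $x_3$ vanishes because $\int K=0$. The other two pairings are bounded by $|K|*\Xi*|f|$, where $\Xi=V_0^2|K|\,(\Gamma*C)$. The function $C$ is bounded, and it is integrable because $S\in L^2$. Equation~(\ref{kernels}) thus gives $\|\Xi\|_1\lesssim\cL V_0^2$. Finally, $\big\||K|*|f|\big\|^2=\iint|f(y)f(y')|\,\Gamma(y-y')\lesssim\|f\|_{6/5}^2$. This proves the third bound.

Taking $f=G$ in Eq.~(\ref{three}) gives $[X]\lesssim V_0\kappa^{-1/2}$ and $[Y]\lesssim V_0^2/\kappa$. For the gradients we split $K$ at $|x|=1$. We use the triangle inequality for the inner part, which is integrable, and Eq.~(\ref{three}) for the outer part. Together with Eq.~(\ref{hyper}), this gives in turn
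\be
[\nabla X]\lesssim V_0,\qquad[P]\lesssim V_0^2,\qquad[\nabla Y]\lesssim\cL^{2/3}V_0^2,\qquad[Q]\lesssim\cL^{2/3}V_0^3 .
\ee

\textsl{Decomposition in scales.} Let $\varphi_r$ be the normalized Gaussian of width $r$. By Gauss's law, the Dirac mass $\delta_0$ satisfies $\delta_0-\varphi_1=\nabla\cdot\Psi$ with $\Psi$ integrable. Likewise $\varphi_r-\varphi_{2r}=r\nabla\cdot\Phi_r$, where $\Phi_r(x)=r^{-3}\Phi(x/r)$ and $\Phi$ is a Schwartz function. Let $r_*$ be the power of two with $1\le\kappa r_*<2$. Then
\be
Q=\nabla\cdot F_0+\sum_{r=1,2,4,\dots,r_*/2}\nabla\cdot F_r+\varphi_{r_*}*Q,\qquad F_0=\Psi*Q,\quad F_r=r\,\Phi_r*Q .
\label{decomp}
\ee
The sum has $O(\cL)$ terms. Put $X_r=\varphi_r*X$. By Plancherel's theorem, $\|G-\varphi_r*G\|\lesssim r^{1/2}$ and $\|\nabla\varphi_r*G\|\lesssim r^{-1/2}$. The preceding estimates then show that each field below has an rms value bounded by a constant times the right-hand side, with $\gamma^n$ replaced by $V_0^n$ for $n=1$ and by $\cL V_0^n$ for $n=2,3$:
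\be
\begin{gathered}
|V|,\,|\nabla X|\le\gamma,\qquad|X|\le\gamma\kappa^{-1/2},\qquad|X-X_r|\le\gamma r^{1/2},\qquad|\nabla X_r|\le\gamma r^{-1/2},\\
|Y|\le\gamma^2/\kappa,\qquad|\nabla Y|\le\gamma^2,\\
|F_0|\le\gamma^3,\qquad|F_r|\le\gamma^3r^{1/2},\qquad|\nabla\cdot F_r|\le\gamma^3r^{-1/2},\qquad|\varphi_{r_*}*Q|\le\gamma^3\kappa^{1/2}.
\end{gathered}
\label{sup}
\ee
We now show that the inequalities (\ref{sup}) hold everywhere on $B$, with the probability stated in the Proposition.

Let $F$ be one of these fields, of degree $n\le3$ in $V$, and let $s\ge V_0^4$ be its rms bound. Moving the derivative onto $V$ and using the $L^1$ norms of the kernels gives the crude bound $[\nabla F]\le V_0^{-10}$. Cover $B$ by cubes of side $\epsilon=V_0^{14}$. On each of them, Morrey's inequality bounds $\sup|F|$ by a constant times the $L^p$ averages of $|F|$ and $\epsilon|\nabla F|$, uniformly in $p\ge4$. We sum the $p$th powers and take $p=\cL^2$. Equation~(\ref{hyper}) gives
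\be
\big\langle\sup\nolimits_B|F|^p\big\rangle^{1/p}\lesssim(L_0/\epsilon)^{3/p}\,p^n\,(s+\epsilon V_0^{-10})\lesssim\cL^{2n}s .
\ee
By Markov's inequality, $\sup_B|F|\lesssim\cL^{2n}s$ except with probability $e^{-\cL^2}$. Since $\gamma^n=\cL^{3n}V_0^n$, this implies Eq.~(\ref{sup}). A union bound over the $O(\cL)$ fields completes the argument. In particular $|W|\le\delta+\delta^2\le2\delta$.

\textsl{The constant term.} The average of the divergence of a stationary field vanishes. Hence $\alpha=-\frac12\langle X\nabla^2X\rangle$, $\beta=\langle X\nabla^2Y\rangle$, and $2\langle XP\rangle=\langle X|\nabla X|^2\rangle=-\frac12\langle X^2\nabla^2X\rangle$. It follows that
\be
\alpha=-\langle XV\rangle-\tfrac12\kappa^2\langle X^2\rangle,\qquad\beta=\langle X^2V\rangle+\kappa^2\big\langle XY+\tfrac12X^3\big\rangle .
\ee
The terms proportional to $\kappa^2$ are $O(\delta^2\kappa^2)$. By Wick's theorem,
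\be
\langle V(x)V(0)V(y)\rangle=2g^3\,\mathrm{Re}\,\big(c(x)\,c(-y)\,c(y-x)\big).
\label{wick}
\ee
In Fourier space we thus find $-\langle XV\rangle=g^2\int Su_\kappa$ and $\langle X^2V\rangle=2g^3\int Su_\kappa^2$. Here $u_\kappa$ is given by Eq.~(\ref{ab}) with $\kappa^2$ added to the denominator. As $S$ is bounded, $u$ is bounded and $0\le u-u_\kappa\lesssim\kappa$. Therefore
\be
|-\alpha+\beta-E_0|\lesssim\delta^2\kappa^2 .
\label{const}
\ee

\textsl{End of the proof.} Let $\omega=e^{2W}=1+O(\delta)$. By Eqs.~(\ref{U}), (\ref{sup}) and (\ref{const}), $|U-E_0+Q|\lesssim\delta\kappa^2$ on $B$. In view of Eq.~(\ref{form}), it remains to bound $\int Q\,\omega|\phi|^2$, which we do term by term in Eq.~(\ref{decomp}).

The last term is at most $\gamma^3\kappa^{1/2}=\delta^3\kappa^2$ pointwise. For a scale $r<r_*$, let $\omega_r=e^{2(X_r+Y)}$. Since $\gamma r^{1/2}\le\delta$, we have $\omega_r\lesssim1$, $|\omega-\omega_r|\lesssim\gamma r^{1/2}$ and $|\nabla\omega_r|\lesssim\gamma r^{-1/2}$. Thus
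\be
\Big|\int(\nabla\cdot F_r)\,\omega|\phi|^2\Big|\le\int|\nabla\cdot F_r|\,|\omega-\omega_r|\,|\phi|^2+\Big|\int F_r\cdot\nabla(\omega_r|\phi|^2)\Big|
\lesssim\gamma^4\|\phi\|^2+\gamma^3r^{1/2}\|\phi\|\,\|\nabla\phi\| .
\ee
The term $F_0$ obeys the same bound with $r=1$, by direct integration by parts and $|\nabla\omega|\lesssim\gamma$. The sum over scales is at most a constant times $\cL\delta^4\kappa^2\|\phi\|^2+\delta^3\kappa\|\phi\|\,\|\nabla\phi\|$. Since $\cL\delta\le1$, Eq.~(\ref{prop}) follows.

\vspace{0.5cm}
\textbf{II. Ballistic propagation}
\vspace{0.3cm}

We prove Theorem 2 on the event of the Proposition. Let $T$ and $T_0$ be $H-E_0$ and $H_0$ restricted to $B$ with hard walls. Put $\cR=(T+\kappa^2)^{-1}$ and $\cR_0=(T_0+\kappa^2)^{-1}$. By Eq.~(\ref{prop}), the form $e^W(T+\kappa^2)e^W$ lies between $(1\pm O(\delta))(T_0+\kappa^2)$. Inverting, and using $e^W=1+O(\delta)$, we get $\|\cR-\cR_0\|\lesssim\delta/\kappa^2$.

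We next use the identity behind the Trotter--Kato theorem,
\be
\frac d{ds}\Big(e^{-iT(t-s)}\,\cR\cR_0\,e^{-iT_0s}\Big)=i\,e^{-iT(t-s)}(\cR_0-\cR)\,e^{-iT_0s}.
\ee
It gives $\|\cR(e^{-iTt}-e^{-iT_0t})\cR_0\|\le|t|\,\|\cR-\cR_0\|$. Replacing $\cR$ by $\cR_0$ in each of the two terms yields
\be
\big\|(e^{-iTt}-e^{-iT_0t})\cR_0^2\big\|\le\left(|t|+2\kappa^{-2}\right)\|\cR-\cR_0\| .
\ee
Applied to $(H_0+\kappa^2)^2\phi$, this is Eq.~(\ref{ballistic}) with hard walls.

To remove the walls, normalize $\|(1+H_0/\kappa^2)^2\phi\|=1$ and let $\phi_t=e^{-iTt}\phi$. Energy conservation and $|V|\le1$ give $\|\nabla\phi_t\|\lesssim1$. Choose $\eta\in C_0^\infty(B)$ equal to one on the support of $\phi$, with $|\nabla\eta|+|\nabla^2\eta|\lesssim1/L_0$. Then $\eta\phi_t$ solves the Schr\"odinger equation, with or without walls, up to a source of norm $O(1/L_0)$. By Duhamel's formula the two evolutions of $\phi$ differ by $O(|t|/L_0)$. The same holds for $H_0$. Since $1/L_0\le V_0^5\le\delta\kappa^2$, Theorem 2 follows.

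\vspace{0.5cm}
\textbf{III. Distant regions and resonances}
\vspace{0.3cm}

Fix $q=10^4$ and let $L\ge L_0$. We write $\varepsilon_L$ for any quantity that decays faster than every power of $L$, uniformly in $V_0$. From now on, distances between lattice sites are taken in the maximum norm.

\textsl{Finitely many modes.} Write $\cE(x)=\zeta(e^{ik\cdot x})$, where $\zeta$ is a complex white noise on $L^2(S\,d^3k)$. Let $f_1,\dots,f_N$ be an orthonormal basis of the polynomials in $k$ of degree at most $n=L^3$, so that $N\lesssim L^9$. To a cube $B_L(x_0)$ we attach the truncated field
\be
\tilde\cE(x)=\sum_{\nu=1}^N\zeta_\nu\int f_\nu^*(k)\,e^{ik\cdot(x-x_0)}S(k)\,d^3k,\qquad\zeta_\nu=\zeta(e^{ik\cdot x_0}f_\nu).
\ee
The $\zeta_\nu$ are independent standard complex Gaussians. In both classes of spectra, $|k|^j$ has norm at most $(\mathrm{const}\,\sqrt j)^j$ in $L^2(S\,d^3k)$. We compare the orthogonal projection of $e^{ik\cdot(x-x_0)}$ with its Taylor polynomial of degree $n-2$. This shows that, in the cube, $\cE-\tilde\cE$ and its first two derivatives have rms values at most $(\mathrm{const}\,L/\sqrt n)^n\le e^{-L}$. The Sobolev and Markov inequalities then give, except with probability $\varepsilon_L$,
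\be
|\cE|^2\le L,\qquad\big||\cE|^2-|\tilde\cE|^2\big|\le L^{-q}/4\qquad\text{on }B_L(x_0).
\label{trunc}
\ee

{\sl Lemma 1.} Consider $J\le164$ cubes $B_L(x_i)$ whose centers are at mutual distances at least $L^{40}$. If each event $\mathcal A_i$ depends only on the truncated field of the $i$th cube, then $\Prob(\bigcap_i\mathcal A_i)\le2\prod_i\Prob(\mathcal A_i)^{3/4}$.

{\sl Proof.} For normalized polynomials $f,f'$ of degree at most $n$, one integration by parts gives
\be
\Big|\int f^*f'\,e^{ik\cdot x}S\,d^3k\Big|\lesssim n^8/|x| .
\label{overlap}
\ee
Indeed, for a Gaussian $S$, multiplication by $k$ and differentiation have norms $O(\sqrt n)$ on these polynomials, by the Hermite recursions. In the compact case, the support is a union of balls of a fixed radius. Markov's polynomial inequality on a ball~\cite{Kellogg} gives $\sup|\nabla f|\lesssim n^2\sup|f|$ on the support. Hence $|f|$ exceeds half its maximum on a volume of order at least $n^{-6}$, and $\sup|f|\lesssim n^3$. The bulk and boundary terms are therefore both $O(n^8/|x|)$.

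By Eq.~(\ref{overlap}), the joint covariance of the $JN$ variables $\zeta_\nu$ has eigenvalues $1+\theta_\mu$, with $|\theta_\mu|\lesssim L^{-16}$ and $\sum_\mu\theta_\mu=0$. Let $\varrho$ be the density of their law with respect to the law of independent variables. Under the latter, a Gaussian integral gives
\be
\langle\varrho^4\rangle=\prod_\mu(1+\theta_\mu)^{-3}(1-3\theta_\mu)^{-1}=\exp O\Big(\sum_\mu\theta_\mu^2\Big)\le2 .
\ee
H\"older's inequality concludes the proof.

{\sl Lemma 2.} For $E\le0$ and $R\le L$, the probability that $H$, restricted to $B_R(0)$ with hard walls, has an eigenvalue within $3L^{-q}$ of $E$ is $O(L^{11-q})$.

{\sl Proof.} This is an estimate of Wegner's type~\cite{Wegner}. We obtain it by dilating all random variables together, in the spirit of Ref.~\cite{Klopp}.

First, except with probability $\varepsilon_L$, we have $|\cE|^2\ge1/L$ on at least half of each unit cube of $B_L(0)$. To see this, fix an integer $j$. Among the $j$-tuples of distinct points of a unit cube, choose a compact set whose complement has volume at most $2^{-j-1}$. On this set the joint density of the $j$ field values is bounded, because $S>0$ on an open set. The tuples of this set at which all $j$ intensities are below $1/L$ thus have mean volume $O(L^{-j})$. If the claim fails in the cube, their volume is at least $2^{-j-1}$. The failure probability is therefore $O(L^{3-j})$ for every $j$.

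By Eq.~(\ref{trunc}), we may now replace $\cE$ by the truncated field of $B_L(0)$, and $3L^{-q}$ by $4L^{-q}$. We may also restrict to the event that $|\tilde\cE|^2\le2L$ everywhere and $|\tilde\cE|^2\ge1/(2L)$ on half of each unit cube. Put $e^s=\sum_\nu|\zeta_\nu|^2$. The variable $s$ is independent of the direction of the vector $(\zeta_\nu)$, and its density $e^{Ns-e^s}/(N-1)!$ is at most $\sqrt N\lesssim L^{9/2}$. At fixed direction, $|\tilde\cE|^2$ is proportional to $e^s$. Each ordered eigenvalue $\lambda(s)$ is therefore monotone and locally Lipschitz. For almost every $s$,
\be
|\lambda'(s)|=V_0\mathcal I,\qquad\mathcal I=\int|\tilde\cE|^2|\psi|^2,\qquad\lambda=\tfrac12\|\nabla\psi\|^2+g(\mathcal I-1),
\ee
where $\psi$ is a normalized eigenfunction.

Only eigenvalues $\lambda\le V_0/2$ matter. For a red speckle this forces $\mathcal I\ge1/2$. For a blue speckle it forces $\|\nabla\psi\|^2\le3V_0$. The Poincar\'e inequality on each unit cube, anchored on its bright half, then gives $1\lesssim\|\nabla\psi\|^2+L\mathcal I$. In both cases $|\lambda'|\gtrsim V_0/L\ge L^{-2}$.

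By monotonicity, a given eigenvalue can thus be within $4L^{-q}$ of $E$, on our event, only for $s$ in a set of length $O(L^{2-q})$. Comparison with $H_0$ shows that only the lowest $O(L^{9/2})$ eigenvalues can contribute. The product of the three bounds is $O(L^{11-q})$, as claimed.

\vspace{0.5cm}
\textbf{IV. Multiscale analysis}
\vspace{0.3cm}

We follow the scheme of Refs.~\cite{FS,vDK}, with scales spaced widely enough for Lemma 1. Let $L_{j+1}=L_j^{41}$ and
\be
m_0=\frac\kappa3,\qquad m_{j+1}=\Big(m_j-\frac{(q+2)\ln L_{j+1}}{L_j}\Big)\Big(1-\frac{500}{L_j}\Big).
\label{mass}
\ee
Since $L_0\ge V_0^{-5}$ and $\kappa\ge V_0^2$, we have $m_j\ge\kappa/4$ for all $j$.

Let $\|\psi\|_{(y)}$ be the $L^2$ norm of $\psi$ on the unit cube centered at $y$. A continuous real potential $V'$ on the closure of $B_{L_j}(x)$ is called \emph{regular} at energy $E$ if every $H^1$ solution of $(H_0+V'-E)\psi=0$ in this cube obeys
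\be
\|\psi\|_{(x)}\le e^{-m_jL_j}\max_{|y-x|\le L_j}\|\psi\|_{(y)} .
\label{regular}
\ee
Let $d_j(x,E)$ be the sup-norm distance from $V$ to the set of potentials that are not regular. It is 1-Lipschitz in both $V$ and $E$. We prove by induction that, for every $E\le E_0-\kappa^2$,
\be
\Prob\big(d_j(x,E)\le L_j^{-q}\big)\le L_j^{13-q}.
\label{induction}
\ee

Call a site $x$ \emph{bad} if $d_j(x,E)\le L_j^{-q}/2$. When Eq.~(\ref{trunc}) holds, the truncated potential of a bad site has $d_j\le3L_j^{-q}/4$. By Eqs.~(\ref{trunc}) and (\ref{induction}), the latter event has probability at most $L_j^{13-q}+\varepsilon_{L_j}$. Lemma 1 thus shows that Eq.~(\ref{induction}) implies
\be
\Prob(x_1,\dots,x_J\text{ are all bad})\lesssim L_j^{3J(13-q)/4}
\label{many}
\ee
for $J\le164$ sites at mutual distances at least $L_j^{40}$.

\textsl{First scale.} Work on the event of the Proposition, and let $|V'-V|\le2L_0^{-q}$. Equation~(\ref{prop}) gives $H_0+V'-E\ge\kappa^2/2$ on $H^1_0(B)$. We apply Agmon's argument~\cite{Agmon} with $f=e^{\kappa\tau/2}-1$, where $\tau$ is the distance to the boundary of $B$. For a solution $\psi$,
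\be
\tfrac12\kappa^2\|f\psi\|^2\le\langle f\psi|H_0+V'-E|f\psi\rangle=\tfrac12\|\psi\nabla f\|^2\le\tfrac18\kappa^2\|(f+1)\psi\|^2 .
\ee
Hence $\|f\psi\|\le\|\psi\|$. This implies Eq.~(\ref{regular}) with $m_0=\kappa/3$, because $\kappa L_0\ge V_0^{-3}$. Since $e^{-\cL^2/2}\le L_0^{13-q}$ for small $V_0$, Eq.~(\ref{induction}) holds for $j=0$.

\textsl{Induction step.} Write $L=L_j$ and $L'=L_{j+1}$, and take $x=0$. Consider three conditions:
\begin{enumerate}
\item[(a)] $B_{L'}(0)$ does not contain 164 bad sites at mutual distances at least $L^{40}$.
\item[(b)] For $R=L,2L,\dots,L'-L$, the hard-wall spectrum of $H$ in $B_R(0)$ is farther than $3L'^{-q}$ from $E$.
\item[(c)] $|\cE|^2\le L'$ on $B_{L'}(0)$.
\end{enumerate}
By Eq.~(\ref{many}), (a) fails with probability $O(L'^{\,492+3(13-q)})$. By Lemma 2, (b) fails with probability $O(L'^{\,12-q})$. Condition (c) fails with probability $\varepsilon_{L'}$. The sum is less than $L'^{\,13-q}$. It remains to show that, under (a)--(c), every $V'$ with $|V'-V|\le2L'^{-q}$ is regular in $B_{L'}(0)$.

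Let $\psi$ be a solution and $M(R)=\max_{|y|\le R}\|\psi\|_{(y)}$. For $R$ as in (b), choose a cutoff $\eta$ that falls from one to zero well inside the layer of unit cubes $|y|=R$. Then
\be
(H_0+V'-E)\,\eta\psi=-\nabla\eta\cdot\nabla\psi-\tfrac12\psi\nabla^2\eta .
\ee
By (b), the resolvent has norm at most $L'^q$. By (c) and the interior gradient estimate for solutions, the right-hand side has norm $O(L'^{1/2})$ times the norm of $\psi$ on the layer. The layer has $O(L'^2)$ unit cubes, so
\be
M(R)\le L'^{\,q+2}\max_{|y|=R}\|\psi\|_{(y)} .
\ee
If the layer contains no bad site, $V'$ is regular in each cube $B_L(y)$ with $|y|=R$. In that case
\be
M(R)\le L'^{\,q+2}e^{-m_jL}M(R+L).
\ee
For the other layers we simply use $M(R)\le M(R+L)$. By (a), all bad sites lie within $L^{40}$ of at most 163 points, so there are at most $163(2L^{39}+1)$ such layers. We thus gain the small factor at least $(L'/L)(1-500/L)$ times. By Eq.~(\ref{mass}), $M(0)\le e^{-m_{j+1}L'}M(L')$. This completes the induction.

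\textsl{All energies at once.} Cover $[-L_j,E_0-\kappa^2]$ by a grid of spacing at most $L_j^{-q}$, with $O(L_j^{q+1})$ points. Consider pairs of sites with
\be
|x|\le L_j,\qquad2L_j^{40}\le|y|\le6L_{j+1}^{40}.
\label{pairs}
\ee
There are $O(L_j^{4923})$ such pairs. If, at some energy of the interval, $V$ is regular in neither $B_{L_j}(x)$ nor $B_{L_j}(y)$, then both sites are bad at the nearest grid energy. By Eq.~(\ref{many}) with $J=2$, this happens for some pair with probability
\be
O\big(L_j^{4924+q+3(13-q)/2}\big)=O(L_j^{-56}).
\ee
The Borel--Cantelli lemma then gives the following, almost surely and for all large $j$: at every energy of the interval and for every pair (\ref{pairs}), $V$ is regular in at least one of the two cubes.

\textsl{Proof of Theorem 1.} Let $\Pi_I$ be the spectral projector on a bounded interval $I\subset(-\infty,E_0-\kappa^2]$, and let $\chi_y$ be the indicator of the unit cube at $y$. For normalized $\psi$ in the range of $\Pi_I$, local elliptic regularity gives $\sup|\chi_y\psi|=O(1+|y|)$, with a constant that depends on $I$ and on the realization. Hence
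\be
\|\chi_y\Pi_I\|_{\rm HS}=O(1+|y|),
\label{HS}
\ee
and $(1+|x|)^{-3}\Pi_I$ is a Hilbert--Schmidt operator. The eigenfunction expansion theorem~\cite{Expansion} then provides, for spectrally almost every $E\in I$, a nonzero solution of $H\psi=E\psi$ with $(1+|x|)^{-3}\psi\in L^2$.

Take any such solution, and a site $x$ with $\|\psi\|_{(x)}>0$. As $\psi$ grows at most polynomially, $V$ is not regular in $B_{L_j}(x)$ for large $j$. It is therefore regular around all sites $y$ in Eq.~(\ref{pairs}). For $4L_j^{40}\le|y|\le4L_{j+1}^{40}$, we can iterate Eq.~(\ref{regular}) $\lfloor|y|/2L_j\rfloor$ times without leaving that region. This gives $\|\psi\|_{(y)}\le e^{-\kappa|y|/9}$ for large $|y|$, and elliptic regularity gives the pointwise bound of Theorem 1. Spectrally almost every $E\in I$ is thus an eigenvalue, so the spectrum in $I$ is pure point.

Finally, let $\psi_\nu$ be an orthonormal basis of eigenfunctions with energies in $I$. For a pair (\ref{pairs}), one of the two cubes is regular at each eigenvalue. The Cauchy--Schwarz inequality gives
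\be
\sup_t\big\|\chi_ye^{-iHt}\Pi_I\chi_x\big\|\le\sum_\nu\|\psi_\nu\|_{(x)}\|\psi_\nu\|_{(y)}
\le e^{-\kappa L_j/4}\,\big\|\chi_{B_{L_j}(x)}\Pi_I\big\|_{\rm HS}\,\big\|\chi_{B_{L_j}(y)}\Pi_I\big\|_{\rm HS}.
\ee
By Eq.~(\ref{HS}), the last two factors are polynomial in $L_j$. Since $L_j\ge(|y|/6)^{1/1640}$, the left-hand side decays faster than any power of $|y|$ at fixed $x$. All moments of the position are therefore bounded in time.

\vspace{0.5cm}
\textbf{V. The coefficients}
\vspace{0.3cm}

\textsl{Gaussian correlation.} Here $c(r)=e^{-r^2/4}$. In real space, $a=\int d^3r\,C(r)/(2\pi r)=2$. Equation~(\ref{wick}) and the angular integrations give
\be
b=\frac1{2\pi^2}\iint\frac{e^{-(x^2+y^2-x\cdot y)/2}}{|x|\,|y|}\,d^3x\,d^3y
=16\int_0^\infty\!\!\int_0^\infty e^{-(r^2+s^2)/2}\sinh\frac{rs}2\,dr\,ds=\frac{16\pi}{3\sqrt3}.
\ee
The last step uses $\int_0^\infty\!\int_0^\infty e^{-(r^2+s^2-2\rho rs)/2}\,dr\,ds=(\pi/2+\arcsin\rho)/\sqrt{1-\rho^2}$ at $\rho=\pm1/2$.

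\textsl{Uniform ball.} Here $S=3/(4\pi)$ for $k<1$, and
\be
k\,u(k)=3\Big(k+\frac{1-k^2}2\ln\frac{1+k}{1-k}\Big).
\ee
We need two integrals, the second obtained with $k=\tanh t$:
\be
\int_0^1k(1-k^2)\ln\frac{1+k}{1-k}\,dk=\frac13,\qquad
\frac14\int_0^1(1-k^2)^2\ln^2\frac{1+k}{1-k}\,dk=\int_0^\infty\frac{t^2\,dt}{\cosh^6t}=\frac{2\pi^2}{45}-\frac13 .
\ee
They give $a=3\int_0^1k^2u\,dk=9/2$ and $b=6\int_0^1k^2u^2\,dk=18+12\pi^2/5$.

Under a change of correlation length, $a$ scales as $\sigma^2$ and $b$ as $\sigma^4$. The half-widths at half-maximum are $1.1774$ and $1.8148$ for these two functions, and $1.3916$ for $(\sin r/r)^2$. This gives the last two columns of Table~\ref{tab}.

\end{document}
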